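\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{On the Hardness of Certifying the Restricted Isometry Property:\\ a Direct Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koiran and Zouzias proved that restricted isometry parameters are hard to approximate, assuming that it is hard to certify the absence of dense subgraphs in a random graph. Their proof uses a Cholesky decomposition, eigenvalue estimates for random symmetric matrices and, for rectangular matrices, the explicit construction of Bourgain et al. We give a short, self-contained proof that needs none of these. It writes the edge signs of the graph next to an identity matrix and applies the polarization identity. This one reduction yields all four of their hardness theorems. It also allows wider matrices, and removes the need for their randomized hypothesis.
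\end{abstract}

\section{Introduction}

Call a vector $s$-sparse when at most $s$ of its entries are nonzero. A real matrix $\Phi$ has the \emph{restricted isometry property} of order $s$ with parameter $\delta$, or the $(s,\delta)$-RIP, if
\[
\bigl|\,\norm{\Phi z}^2-\norm{z}^2\bigr|\le\delta\norm{z}^2
\qquad\text{for all $s$-sparse $z$.}
\]
We take $z$ real; separating real and imaginary parts shows that complex vectors give the same notion. The property is preserved when $s$ decreases or $\delta$ increases, and zero rows have no effect on it. It guarantees that sparse signals can be recovered by linear programming~\cite{CT05,Candes08}. Random matrices have it with high probability~\cite{BDDW08}, so it is natural to ask whether it can be checked efficiently.

The first evidence that it cannot was given by Koiran and Zouzias~\cite{KZ11}, who later adapted their reduction to the hidden clique problem~\cite{KZ14}. The exact problem is now known to be NP-hard~\cite{BDMS13,TP14}, and Weed~\cite{Weed18} extended this to approximation within some constant factor. Natarajan and Wu~\cite{NW14} obtained arbitrary constant gaps from the small-set expansion hypothesis, by a matrix factorization similar to that of~\cite{KZ11}. Certification for random matrices is studied in~\cite{WBP16,DKWB20}. Recently Tang, Han and Zhang~\cite{THZ26} proved hardness for the related sparse spectral norm, and refined the analysis of the Koiran--Zouzias reduction.

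\subsection*{Hardness Results}

The main result of~\cite{KZ11} has two parts. Each rests on a hypothesis about dense subgraphs, recalled in Section~\ref{sec:hyp}.
\begin{itemize}
\item[(A)] (Theorems 6 and 8 of~\cite{KZ11}.) Assume Hypothesis~\ref{hyp:one}, and fix $\lambda>1$ and $\delta_0\in(0,1/\lambda)$. Given $s$ and $\delta\le\delta_0$, one cannot tell in polynomial time whether a matrix has the $(s,\delta)$-RIP or lacks the $(s,\lambda\delta)$-RIP. Hence RIP parameters admit no constant-factor approximation. This holds for square matrices, and for size $2\nu\times(\nu+\nu^{1+\epsilon_0})$ with some constant $\epsilon_0\in(0,1/2)$.
\item[(B)] (Theorems 7 and 9 of~\cite{KZ11}.) Assume Hypothesis~\ref{hyp:two} with constant $\kappa$, and fix $\delta_0\in(0,\kappa/2)$. One cannot tell in polynomial time whether a matrix has the $(s,\delta_0)$-RIP or lacks the $(s,\kappa/2)$-RIP. This holds for square matrices and, if the hypothesis is extended to randomized algorithms, for size $2\nu\times100\nu$.
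\end{itemize}
We prove both parts, in Theorems~\ref{th:one} and~\ref{th:two}. Our statements are slightly stronger: in (A) any rational $\epsilon_0\in(0,1)$ is allowed, while in (B) the threshold $\kappa/2$ becomes $\kappa$ and the deterministic hypothesis suffices throughout.

\subsection*{The Reduction}

The only earlier proof of (A) and (B) that we know is the original one. It factors $\Id+cA/\sqrt n$ as $\Phi^T\Phi$, where $A$ is the signed adjacency matrix of the graph. The existence of the factor and its RIP come from the eigenvalue bounds of F\"uredi and Koml\'os~\cite{FK81} and of Alon, Krivelevich and Vu~\cite{AKV02}. Rectangular instances then need a second RIP matrix as padding. This is the construction of Bourgain et al.~\cite{BDFKK11} for (A), and a fresh random matrix for (B).

We use instead matrices of the form $[\,\Id\mid W\,]$, where $W$ holds rescaled edge signs. Since
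\[
\norm{y+Wx}^2-\norm{y-Wx}^2=4\ip{y}{Wx},
\]
the RIP of such a matrix bounds $\ip{y}{Wx}$ on sparse vectors, and this bounds the density of subgraphs. Nothing has to be factored, so no bound on the spectrum of $A$ is needed. Wider instances are obtained by keeping fewer rows of $W$, so no second RIP matrix is needed either. The price is that the order is doubled, and that a graph on $n$ vertices produces $n$ matrices in the rectangular case (one is enough in the square case).

The individual tools are standard, and we prove each of them. The use of polarization is the restricted orthogonality argument of Cand\`es and Tao~\cite{CT05,Candes08}. The RIP of $[\,\Id\mid W\,]$ for random $W$ is known from work on corrupted measurements~\cite{LDB09,Li13}. Closest in spirit to our reduction is that of Wang, Berthet and Plan~\cite{WBP16}, who also build a matrix from a block of the adjacency matrix. Theirs is randomized, has no identity block, and gives hardness for $\delta\to0$. What we believe to be new is the way these tools are combined in Section~\ref{sec:red}.

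\subsection*{Organization of the paper}

Section~\ref{sec:random} contains the probabilistic estimate, and Section~\ref{sec:hyp} the two hypotheses. The reduction is in Section~\ref{sec:red}. In Section~\ref{sec:hard} we choose its parameters, deduce (A) and (B), and summarize the results in a table.

\section{Restricted Isometries from Random Signs}\label{sec:random}

In this section $W$ is an $m\times n$ matrix with columns $w_1,\dots,w_n$. Its entries in a fixed set of positions are independent and uniform in $\{\pm1/h\}$, and its other entries are zero. In particular the norms $\norm{w_j}$ are not random.

We first consider a single vector. The next lemma is a Johnson--Lindenstrauss estimate of the kind proved in~\cite{Ach03}. We obtain it by Azuma's method~\cite{Azuma67} with a stopping time.

\begin{lemma}\label{lem:one}
Let $0<t\le1/2$, and assume that $\bigl|\norm{w_j}^2-1\bigr|\le t$ for all $j$. If $\norm{y}^2+\norm{x}^2=1$, then
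\[
\Pr\Bigl[\,\bigl|\norm{y+Wx}^2-1\bigr|>2t\Bigr]\le2\exp(-t^2h^2/16).
\]
\end{lemma}

\begin{proof}
Add the columns one at a time: let $v_0=y$ and $v_j=v_{j-1}+x_jw_j$. Put $D_j=2x_j\ip{v_{j-1}}{w_j}$ and $M_j=D_1+\dots+D_j$, with $M_0=0$. Expanding the squares gives
\[
\norm{v_j}^2=\norm{y}^2+\sum_{l\le j}x_l^2\norm{w_l}^2+M_j .
\]
Hence $\bigl|\norm{v_n}^2-1\bigr|\le t+|M_n|$, and $\norm{v_j}^2\le2$ whenever $|M_j|\le t$. Let $\tau$ be the first $j$ with $|M_j|>t$, or $\tau=n$ if there is none. It suffices to bound $\Pr[|M_\tau|>t]$.

Condition on $w_1,\dots,w_{j-1}$. These columns determine whether $j\le\tau$. If $j\le\tau$, then $\norm{v_{j-1}}^2\le2$, so $D_j$ is a linear combination of independent signs whose squared coefficients sum to at most $8x_j^2/h^2$. Since $\cosh u\le e^{u^2/2}$, for all real $\theta$ we get
\[
\EE\bigl[\exp(\theta\,\mathbf 1_{j\le\tau}D_j)\bigm|w_1,\dots,w_{j-1}\bigr]\le\exp(4\theta^2x_j^2/h^2).
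\]
Applying this for $j=n,\dots,1$ gives $\EE\exp(\theta M_\tau)\le\exp(4\theta^2/h^2)$. Markov's inequality with $\theta=\pm th^2/8$ completes the proof.
\end{proof}

We pass to all sparse vectors by the usual net argument~\cite{BDDW08,Vershynin}.

\begin{proposition}\label{prop:random}
Let $2\le m\le n$ and $h=\lfloor\sqrt{m/2}\rfloor$. Assume that the number of nonzero entries in each column of $W$ is within $3/2$ of $m/2$. If $1\le s\le n$, $0<\delta<1$ and
\[
\delta^2m\ge2^{14}\,s\ln(en/s),
\]
then $\Phi=[\,\Id_m\mid W\,]$ has the $(s,\delta)$-RIP with probability at least $1-n^{-3}$.
\end{proposition}

\begin{proof}
Set $t=\delta/4$ and $\Lambda=s\ln(en/s)$, and note that $\Lambda\ge\max(s,\ln n)$. Since $h^2\ge m/8$, we have $t^2h^2\ge128\Lambda$. Since $h^2\le m/2<(h+1)^2$, we have $\bigl|\norm{w_j}^2-1\bigr|\le(2h+3)/h^2\le5/h\le t$. So by Lemma~\ref{lem:one}, a fixed unit vector $z$ satisfies $\bigl|\norm{\Phi z}^2-1\bigr|\le\delta/2$ except with probability $2e^{-8\Lambda}$.

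For each set of $s$ coordinates, take a maximal $1/4$-separated set of unit vectors supported there. It has at most $9^s$ points, since the balls of radius $1/8$ around them are disjoint and lie in a ball of radius $9/8$. Altogether we have at most $\binom{2n}{s}9^s\le18^se^{\Lambda}$ points. All of them satisfy the above inequality, except with probability $2\cdot18^se^{-7\Lambda}\le e^{-3\Lambda}\le n^{-3}$.

Suppose that they do, and let $E$ be an $s\times s$ principal submatrix of $\Phi^T\Phi-\Id$. Take a unit vector $u$ with $|u^TEu|=\norm{E}$, and one of our points $z$ on the same coordinates with $\norm{u-z}\le1/4$. Then
\[
\norm{E}\le|z^TEz|+|(u-z)^TE(u+z)|\le\delta/2+\norm{E}/2 .
\]
Thus $\norm{E}\le\delta$ for every such $E$, which is the $(s,\delta)$-RIP.
\end{proof}

\section{Two Hypotheses on Dense Subgraphs}\label{sec:hyp}

The following notions and hypotheses are those of~\cite{KZ11}.

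\begin{definition}
A $k$-subgraph has \emph{excess} $\epsilon$ if it has $k$ vertices and at least $(1/2+\epsilon)\binom k2$ edges. A \emph{$(k,\epsilon)$-certifier} is a deterministic polynomial-time algorithm that rejects every graph containing a $k$-subgraph with excess $\epsilon$, and accepts the random graph $G(n,1/2)$ with probability tending to~$1$.
\end{definition}

Here $k$ and $\epsilon$ are functions of the number $n$ of vertices, and $n$ ranges over the values for which $k$ is an integer.

\begin{hypothesis}\label{hyp:one}
For all rational $\alpha,\beta\in(0,1)$ with $\alpha-\beta<1/2$, there is no $(n^\alpha,n^{-\beta})$-certifier.
\end{hypothesis}

\begin{hypothesis}\label{hyp:two}
For some constant $\kappa\in(0,1)$, there is no $(\alpha n,\gamma/\sqrt n)$-certifier whenever $\alpha,\gamma>0$ are constants with $\alpha\le\kappa$ and $\alpha\gamma\le\kappa$.
\end{hypothesis}

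\section{From Dense Subgraphs to the Restricted Isometry Property}\label{sec:red}

Let $G$ be a graph on $\{1,\dots,n\}$. For $i<j$, let $a_{ij}=1$ if $ij$ is an edge and $a_{ij}=-1$ otherwise. We write each of these signs exactly once in an $n\times n$ matrix $U$: in position $(i,j)$ if $i+j$ is odd, and in position $(j,i)$ if $i+j$ is even. The other entries are zero. For $n=5$,
\[
U=\begin{pmatrix}
0&a_{12}&0&a_{14}&0\\
0&0&a_{23}&0&a_{25}\\
a_{13}&0&0&a_{34}&0\\
0&a_{24}&0&0&a_{45}\\
a_{15}&0&a_{35}&0&0
\end{pmatrix}.
\]
Fix an integer $m$ with $2\le m\le n$, and let $h=\lfloor\sqrt{m/2}\rfloor$. Consider the $n$ cyclic intervals $R=\{i+1,\dots,i+m\}$ modulo $n$, one for each $i$. Let $U_R$ consist of the rows of $U$ indexed by $R$. The reduction maps $G$ to the $m\times(m+n)$ matrices
\[
\Phi_R=[\,\Id_m\mid W_R\,],\qquad W_R=U_R/h .
\]
Their entries are $0$, $1$ and $\pm1/h$. When $m=n$, all the intervals give the same set of rows.

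\begin{lemma}\label{lem:pattern}
If $G$ is drawn from $G(n,1/2)$, then each $W_R$ satisfies the assumptions on $W$ in Proposition~\ref{prop:random}.
\end{lemma}

\begin{proof}
The nonzero entries of $U$ are independent signs in fixed positions. In column $j$, zero and nonzero entries alternate along rows $1,\dots,j$, and again along rows $j+1,\dots,n$. So $R$ splits into at most three alternating runs, and a run of length $\ell$ has between $(\ell-1)/2$ and $(\ell+1)/2$ nonzero entries.
\end{proof}

A dense subgraph, on the other hand, destroys the RIP of one of these matrices.

\begin{proposition}\label{prop:dense}
Let $k\ge4$ and $\epsilon>0$. If $G$ has a $k$-subgraph with excess $\epsilon$, then some $\Phi_R$ lacks the $(2k,\epsilon k/\sqrt n)$-RIP.
\end{proposition}

\begin{proof}
Let $x$ be the unit vector equal to $1/\sqrt k$ on the vertices of the subgraph and to $0$ elsewhere. These vertices span at least $2\epsilon\binom k2$ more edges than non-edges, so $x^TUx\ge\epsilon(k-1)$.

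Suppose that every $\Phi_R$ has the $(2k,\delta)$-RIP. Let $y_R$ be the restriction of $x$ to $R$, multiplied by $\sqrt{n/m}$. The two vectors $(y_R,\pm x)$ are $2k$-sparse, so
\[
4\ip{y_R}{W_Rx}=\norm{y_R+W_Rx}^2-\norm{y_R-W_Rx}^2\le2\delta\bigl(\norm{y_R}^2+1\bigr).
\]
Now average over $R$. Each vertex lies in a fraction $m/n$ of the intervals. Hence $\norm{y_R}^2$ has average $1$, and $\ip{y_R}{W_Rx}$ has average $\sqrt{m/n}\;x^TUx/h$. Since $\sqrt m/h\ge\sqrt2$ and $k\ge4$,
\[
\delta\ \ge\ \sqrt{m/n}\;\frac{x^TUx}{h}\ \ge\ \frac{\sqrt2\,\epsilon(k-1)}{\sqrt n}\ >\ \frac{\epsilon k}{\sqrt n}.\qedhere
\]
\end{proof}

The threshold $\epsilon k/\sqrt n$ does not depend on $m$. This is why one reduction serves for all shapes.

\section{Hardness for Square and Rectangular Matrices}\label{sec:hard}

It remains to choose parameters. For an integer $L\ge1$ and a rational $\eta\in[0,1)$, a matrix has \emph{format} $(L,\eta)$ if its size is $2\nu\times(\nu+\lceil L\nu^{1+\eta}\rceil)$ for some $\nu$. Format $(1,0)$ is square, and the two rectangular sizes in (A) and (B) are the formats $(1,\epsilon_0)$ and $(99,0)$.

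Let $s$ and $0<\delta_1<\delta_2<1$ be functions of $\nu$. An \emph{$(s,\delta_1,\delta_2)$-distinguisher} for a format is a deterministic polynomial-time algorithm that, on matrices of that format with $\nu$ large enough, accepts those with the $(s,\delta_1)$-RIP and rejects those without the $(s,\delta_2)$-RIP.

Given a format and a number $n$ of vertices, let $\nu$ be the least integer with $\lceil L\nu^{1+\eta}\rceil\ge n$. Then $\lceil L\nu^{1+\eta}\rceil-n=O(\nu^\eta)=o(\nu)$, and in particular $n\sim L\nu^{1+\eta}$.

\begin{proposition}\label{prop:cert}
Suppose that for all large $n$,
\begin{equation}\label{eq:cond}
8\le2k\le s\le n,\qquad
\delta_2\le\epsilon k/\sqrt n,\qquad
\delta_1^2\nu\ge2^{14}s\ln(en/s).
\end{equation}
If there is an $(s,\delta_1,\delta_2)$-distinguisher for the format, then there is a $(k,\epsilon)$-certifier.
\end{proposition}

\begin{proof}
We may assume that $n$ is large, since the certifier can reject all small graphs. Take $m=\nu+\lceil L\nu^{1+\eta}\rceil-n$, so that $m\sim\nu$ and $\nu\le m\le2\nu$. Also $m\le n$: we have $m=n$ in the square format, and $\lim m/n\le1/2$ in the others. After we append $2\nu-m$ zero rows, each $\Phi_R$ has the required format. Accept $G$ if and only if the distinguisher accepts all $n$ of these matrices.

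If $G$ has a $k$-subgraph with excess $\epsilon$, then some $\Phi_R$ lacks the $(s,\delta_2)$-RIP by Proposition~\ref{prop:dense}, and $G$ is rejected. If $G$ is random, then by Lemma~\ref{lem:pattern} and Proposition~\ref{prop:random} all the $\Phi_R$ have the $(s,\delta_1)$-RIP with probability at least $1-n^{-2}$, and in that case $G$ is accepted.
\end{proof}

\subsection{Consequences of Hypothesis~\ref{hyp:one}}

\begin{theorem}\label{th:one}
Assume Hypothesis~\ref{hyp:one}. Fix a format $(L,\eta)$ and rational numbers $a\in(\eta,1)$ and $b_1,b_2$ with
\begin{equation}\label{eq:range}
\max\Bigl(0,\frac{1+\eta}2-a\Bigr)<b_2<b_1<\frac{1-a}2 .
\end{equation}
Then there is no $(\lceil(2\nu)^a\rceil,\nu^{-b_1},\nu^{-b_2})$-distinguisher for this format.
\end{theorem}

\begin{proof}
Let $\alpha_0=\min(1/2,a/(1+\eta))$. The left end of~\eqref{eq:range} equals $(1+\eta)(1/2-\alpha_0)$. So we can choose a rational $\alpha$ slightly below $\alpha_0$ and a small rational $\beta>0$ such that $(1+\eta)(1/2-\alpha+\beta)<b_2$. Clearly $\alpha-\beta<1/2$.

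Set $k=n^\alpha$ and $\epsilon=n^{-\beta}$, and recall that $n=\Theta(\nu^{1+\eta})$. The three conditions in~\eqref{eq:cond} hold for large $n$ because, respectively,
\[
(1+\eta)\alpha<a<1,\qquad(1+\eta)(1/2-\alpha+\beta)<b_2,\qquad1-2b_1>a .
\]
By Proposition~\ref{prop:cert}, a distinguisher would contradict Hypothesis~\ref{hyp:one}.
\end{proof}

Statement (A) follows. The range~\eqref{eq:range} is nonempty because $\eta<a<1$. For large $\nu$, the parameter $\delta=1/\lfloor\nu^{b_1}\rfloor$ satisfies $\delta\le\delta_0$ and $\nu^{-b_1}\le\delta<\lambda\delta\le\nu^{-b_2}$. So an algorithm separating $\delta$ from $\lambda\delta$ would be a distinguisher, and an approximation within a factor $\sqrt\lambda$ would give such an algorithm.

The specific exponents tabulated in~\cite{KZ11} are covered too. For $a=3/4$ and $\eta\le1/2$, the range~\eqref{eq:range} is $(0,1/8)$, which contains $1/12$. For $a=1/3$ and $\eta=0$ it is $(1/6,1/3)$, which contains $4/15$.

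\subsection{Consequences of Hypothesis~\ref{hyp:two}}

\begin{theorem}\label{th:two}
Assume Hypothesis~\ref{hyp:two} with constant $\kappa$. Fix an integer $L\ge1$ and $\delta_0\in(0,\kappa)$. For every small enough rational $\sigma>0$, there is no $(\lceil\sigma\nu\rceil,\delta_0,\kappa)$-distinguisher for matrices of size $2\nu\times(L+1)\nu$.
\end{theorem}

\begin{proof}
Let $\sigma\le\kappa/4$ be so small that $2^{15}\sigma\ln(eL/\sigma)\le\delta_0^2$. Set $\alpha=\sigma/(2L)$ and $\gamma=\kappa/\alpha$, and let $k=\alpha n$, $\epsilon=\gamma/\sqrt n$ and $s=\lceil\sigma\nu\rceil$. Here $n\le L\nu$ and $n\sim L\nu$. So for large $n$,
\[
8\le2k\le\sigma\nu\le s\le2\sigma\nu\le n,\qquad
\epsilon k/\sqrt n=\kappa,\qquad
s\ln(en/s)\le2\sigma\nu\ln(eL/\sigma).
\]
Thus~\eqref{eq:cond} holds. By Proposition~\ref{prop:cert}, a distinguisher would contradict Hypothesis~\ref{hyp:two}.
\end{proof}

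A matrix without the $(s,\kappa)$-RIP also lacks the $(s,\kappa/2)$-RIP. So the cases $L=1$ and $L=99$ give statement~(B).

\begin{remark}
It is observed in~\cite{KZ11} that the randomized form of Hypothesis~\ref{hyp:two} also excludes randomized distinguishers with one-sided error. The same is true here. Suppose that a distinguisher always rejects when it should, and accepts with probability at least $3/4$ when it should. Run it $n$ times on each $\Phi_R$, and accept $\Phi_R$ if any run does. The resulting certifier never accepts wrongly, and it accepts most graphs with probability at least $1-n4^{-n}\ge3/4$.
\end{remark}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Size & Order & $\delta_1$ vs.\ $\delta_2$ & Assumption & Result & Implies, in~\cite{KZ11}\\
\hline\hline
$2\nu\times2\nu$ & $\lceil(2\nu)^a\rceil$ & $\nu^{-b_1}$ vs.\ $\nu^{-b_2}$ & Hyp.~\ref{hyp:one} & Thm.~\ref{th:one} & Thm.~6\\
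\hline
$2\nu\times(\nu+\lceil\nu^{1+\eta}\rceil)$ & $\lceil(2\nu)^a\rceil$ & $\nu^{-b_1}$ vs.\ $\nu^{-b_2}$ & Hyp.~\ref{hyp:one} & Thm.~\ref{th:one} & Thm.~8\\
\hline
$2\nu\times2\nu$ & $\Theta(\nu)$ & $\delta_0$ vs.\ $\kappa$ & Hyp.~\ref{hyp:two} & Thm.~\ref{th:two} & Thm.~7\\
\hline
$2\nu\times100\nu$ & $\Theta(\nu)$ & $\delta_0$ vs.\ $\kappa$ & Hyp.~\ref{hyp:two} & Thm.~\ref{th:two} & Thm.~9\\
\hline
\end{tabular}
\caption{Parameters for which no distinguisher exists. The exponents satisfy $0\le\eta<a<1$ and~\eqref{eq:range}, with $\eta=0$ in the first row, and $\delta_0$ is any constant in $(0,\kappa)$.}
\end{table}

\end{document}
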